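\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{times}
\usepackage{a4wide}
\usepackage{hyperref}

\def \Vol {\mathrm{Vol}}
\def \Area {\mathrm{Area}}
\def \RR {\mathbb R}
\def \ZZ {\mathbb Z}
\def \eps {\varepsilon}
\def \vphi {\varphi}
\def \cM {\mathcal M}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Brunn-Minkowski for sprays by counting lattice points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of Assouline's characterization of the simple metric sprays on a Riemannian surface which satisfy the Brunn-Minkowski inequality. The known proofs go through a needle decomposition. Instead, we force the midpoints to lie in a fine lattice, and bound the mass carried by each lattice point using the Euclidean Brunn-Minkowski inequality. The argument does not require the spray to be proper, and it applies to an arbitrary volume form.
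\end{abstract}

\section{Introduction}

For nonempty compact sets $A,B \subseteq \RR^n$, the classical Brunn-Minkowski inequality reads
\begin{equation}\label{euclid}
\Vol(A+B)^{1/n} \ge \Vol(A)^{1/n} + \Vol(B)^{1/n};
\end{equation}
see Gardner \cite{Ga} for a short proof. Cordero-Erausquin, McCann and Schmuckenschl\"ager \cite{CMS} and Sturm \cite{St} extended it to manifolds of nonnegative Ricci curvature, where sets are averaged along geodesics. Assouline and Klartag \cite{AK} discovered that it also holds in the hyperbolic plane if one averages along horocycles. Assouline \cite{A1} then determined which families of curves on a surface behave in this way.

\medskip
To state his result, let $(M,g)$ be an oriented Riemannian surface with Gauss curvature $K$ and unit tangent bundle $\pi:SM \to M$. A smooth function $k : SM \to \RR$ determines a \emph{metric spray} $\Gamma$. Its geodesics are the constant curves and the solutions of
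\begin{equation}\label{spray}
\nabla_{\dot\gamma}\dot\gamma = k(\dot\gamma/|\dot\gamma|)\,|\dot\gamma|\,\dot\gamma^\perp,
\end{equation}
where $\perp$ is the positive quarter turn. Write $\gamma_v$ for the $\Gamma$-geodesic with initial velocity $v$. The spray is \emph{simple} if, for each $x \in M$, both $v \mapsto \gamma_v(1)$ and $v \mapsto \gamma_v(-1)$ are $C^1$ diffeomorphisms from their domains in $T_xM$ onto $M$. For $A,B \subseteq M$ put
$$\cM_\Gamma(A,B;\lambda) := \{\gamma(\lambda) \mid \gamma \text{ is a $\Gamma$-geodesic, } \gamma(0) \in A, \ \gamma(1) \in B\}.$$

\begin{theorem}\label{mainthm}
For a simple metric spray $\Gamma$ on $M$, the following conditions are equivalent:
\begin{enumerate}
\item $k = \kappa\circ\pi$ for a smooth function $\kappa : M \to \RR$ satisfying $K + \kappa^2 - |\nabla\kappa| \ge 0$.
\item For all nonempty Borel sets $A,B \subseteq M$ and all $0<\lambda<1$,
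\begin{equation}\label{BM}\tag{BM}
\Area(\cM_\Gamma(A,B;\lambda))^{1/2} \ge (1-\lambda)\,\Area(A)^{1/2} + \lambda\,\Area(B)^{1/2}.
\end{equation}
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.1]{A1}, except that there $\Gamma$ is also assumed to be proper, meaning that precompact sets have precompact $\Gamma$-convex hulls. Theorem \ref{weightedthm} below treats other volume forms.

\medskip
The proof of $1\implies2$ in \cite{A1} constructs a Finsler metric whose geodesics are reparametrized $\Gamma$-geodesics. It then takes from \cite{AK} a needle decomposition theorem, modeled on that of Klartag \cite{Kl}, and a directed one-dimensional inequality. The later extensions to Lagrangians \cite{A2} and to magnetic fields in any dimension \cite{A3} do without the Finsler metric, but still rest on needle decomposition, and hence on the regularity theory of $L^1$ mass transport. Our proof uses none of these results. It needs no transport map or disintegration of measure, and every function that we differentiate is continuously differentiable.

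\medskip
Let $m(a,b)$ be the $\lambda$-midpoint of the $\Gamma$-geodesic from $a$ to $b$. Condition 1 amounts to a lower bound on the Jacobian of $m$ in each variable separately. Suppose that $m(a,b)$ were the minimum point of a function of the form $z \mapsto f_0(a,z) + f_1(b,z)$, and send $A$ to $B$ as cheaply as possible through the points $z$ of a fine lattice. Each lattice point serves two small pieces $A_z \subseteq A$ and $B_z \subseteq B$. To first order, the midpoints of these pieces fill out a Minkowski sum, and this sum fits in a fundamental domain of the lattice. By \eqref{euclid}, no lattice point can carry much mass. So many lattice points are used, and all of them lie near $\cM_\Gamma(A,B;\lambda)$; counting them gives \eqref{BM}. Finally, $m$ is a $C^1$ limit of maps of the required form.

\medskip
Several ingredients are borrowed. That Jacobian bounds on the midpoint map control Minkowski averages is the principle of \cite{CMS}; see also Barilari and Rizzi \cite{BR} and Kim and Pass \cite{KP}. Transport through an intermediate variable is the matching problem of Carlier and Ekeland \cite{CE}, which was discretized for numerical purposes in \cite{COO}. The smoothing of $|v|$ to $\sqrt{\delta^2+|v|^2}$ is used for Monge's problem by Li, Santambrogio and Wang \cite{LSW}. Lemma \ref{triangle} adapts a calibration argument from \cite[Section 2.3]{A1}, and the Jacobi equation \eqref{jacobi} appears in another form in \cite[Section 3]{A1}. We are not aware of an earlier use of the lattice count.

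\medskip
Section \ref{prelsec} contains the Jacobian bounds and a triangle inequality. The lattice count is carried out in Section \ref{latticesec}, which is independent of the rest. In Section \ref{BMsec} we prove Theorem \ref{mainthm}, and in Section \ref{weightedsec} we extend it to weighted surfaces.

\section{Preliminaries}\label{prelsec}

\subsection{Simple sprays}

Let $\Gamma$ be a simple metric spray and fix $0<\lambda<1$. The right-hand side of \eqref{spray} is $2$-homogeneous in $\dot\gamma$ and smooth where $\dot\gamma\neq0$, so it is $C^1$. By simplicity and the inverse function theorem, any $a,b \in M$ are joined by a unique $\Gamma$-geodesic $\gamma_{ab} : [0,1] \to M$, which depends on $(a,b)$ in a $C^1$ manner. Nonconstant $\Gamma$-geodesics are injective. The \emph{midpoint map}
$$m(a,b) := \gamma_{ab}(\lambda)$$
is $C^1$, and it is injective in each variable separately. We have $\cM_\Gamma(A,B;\lambda) = m(A\times B)$. For Borel $A,B$ this is a continuous image of a Borel set, hence measurable.

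\medskip
Since $M$ is homeomorphic to a star-shaped open subset of a tangent plane, it is a contractible surface, and therefore diffeomorphic to $\RR^2$. If the area form is $\omega_g = \rho\,dx_1\wedge dx_2$ in global coordinates, then $(\int_0^{x_1}\rho(s,x_2)\,ds,\ x_2)$ are global coordinates in which the density is $1$. We may thus assume that \emph{$M$ is an open subset of $\RR^2$ and $\Area$ is Lebesgue measure}. The symbols $\partial_a,\partial_b,\partial_z$ denote derivatives in these coordinates.

\subsection{Jacobi fields}

Let $E_1,E_2$ be the vector fields on $SM$ whose values at $v$ are the horizontal lifts of $v$ and $v^\perp$, and let $V$ generate the rotation of the fibers. Set
$$P := Vk, \qquad Q := K + k^2 - E_2k.$$
We have $P\equiv0$ exactly when $k = \kappa\circ\pi$ for some $\kappa$, and then $Q(v) = K + \kappa^2 - d\kappa(v^\perp)$. So condition 1 of Theorem \ref{mainthm} says that $P \equiv 0$ and $Q \ge 0$.

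\begin{proposition}\label{jacprop}
If $P \equiv 0$ and $Q \ge 0$, then for every $0<\lambda<1$,
\begin{equation}\label{jacbounds}
|\det\partial_a m| \ge (1-\lambda)^2, \qquad |\det\partial_b m| \ge \lambda^2 \qquad \text{on } M\times M.
\end{equation}
Conversely, if the second inequality holds for every $\lambda$, then $P\equiv0$ and $Q\ge0$.
\end{proposition}

\begin{proof}
Fix a pole $o \in M$, let $v(\theta) \in T_oM$ be the unit vector at angle $\theta$, and put $\Phi(r,\theta) = \gamma_{v(\theta)}(r)$. Write
$$T = \partial_r\Phi, \qquad N = T^\perp, \qquad \partial_\theta\Phi = xT + yN.$$
Primes denote derivatives in $r$, and functions on $SM$ are evaluated at $T$. Since $\nabla_rT = kN$ and $\nabla_rN = -kT$,
$$\nabla_\theta T = \nabla_r\partial_\theta\Phi = (x' - ky)\,T + \psi N, \qquad \psi := y' + kx.$$
As $|T|=1$, it follows that $x' = ky$. The $N$-component of $\nabla_\theta\nabla_rT - \nabla_r\nabla_\theta T$ gives $\partial_\theta k - \psi' = Ky$. Substituting
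$$\partial_\theta k = xE_1k + yE_2k + \psi Vk, \qquad \psi' = y'' + x(E_1k + kVk) + k^2y,$$
we obtain
\begin{equation}\label{jacobi}
y'' - Py' + Qy = 0, \qquad y(0) = 0, \quad y'(0) = 1.
\end{equation}
By simplicity, each of the regions $r>0$ and $r<0$ provides polar coordinates on $M\setminus\{o\}$. The area form in these coordinates is $y\,dr\wedge d\theta$, so $y$ has the sign of $r$.

If $a = o$ and $b = \Phi(r,\theta)$ with $r>0$, then $m(a,b) = \Phi(\lambda r,\theta)$. If $b = o$ and $a = \Phi(r,\theta)$ with $r<0$, then $m(a,b) = \Phi((1-\lambda)r,\theta)$. In these two cases, respectively,
$$|\det\partial_bm| = \lambda\,\frac{y(\lambda r)}{y(r)}, \qquad |\det\partial_am| = (1-\lambda)\,\frac{y((1-\lambda)r)}{y(r)}.$$
If $P\equiv0$ and $Q\ge0$, then $|y|$ is concave on each side of $0$. This gives \eqref{jacbounds} for $a \ne b$, and by continuity everywhere.

Conversely, suppose that $y(\lambda r) \ge \lambda y(r)$ for all $r>0$ and $0<\lambda<1$. Letting $\lambda\to0$ we get $y(r) \le r$. Since $y''(0) = P(v(\theta))$, this forces $P \le 0$. But $P = Vk$ has mean zero on each fiber, so $P\equiv0$. Now $y''(0)=0$ and $y'''(0) = -Q(v(\theta))$, whence $Q\ge0$.
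\end{proof}

\subsection{The magnetic action}

Assume that $k = \kappa\circ\pi$. Since $M$ is contractible, there is a one-form $\eta$ with $d\eta = \kappa\,\omega_g$. For $\delta\in\RR$ consider the Lagrangian and its fiber derivative
$$L_\delta(v) := \sqrt{\delta^2+|v|^2} - \eta(v), \qquad p_\delta(v) := \frac{\langle v,\cdot\,\rangle}{\sqrt{\delta^2+|v|^2}} - \eta.$$
We call the solutions of
\begin{equation}\label{deltaode}
\nabla_{\dot\gamma}\dot\gamma = \kappa\,\sqrt{\delta^2+|\dot\gamma|^2}\;\dot\gamma^\perp
\end{equation}
\emph{$\delta$-geodesics}. They have constant speed, and for $\delta=0$ they are the $\Gamma$-geodesics. The right-hand side of \eqref{deltaode} is $2$-homogeneous in $(\delta,\dot\gamma)$ and smooth where this pair is nonzero, so it is $C^1$. Hence the $\delta$-geodesic $\gamma^\delta_v$ with initial velocity $v$, together with its velocity, is a $C^1$ function of $(\delta,v,t)$, smooth where $\delta\ne0$.

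Let $\gamma:[t_0,t_1]\to M$ be a $\delta$-geodesic, nonconstant if $\delta=0$. The first variation of $\int L_\delta(\dot\gamma)\,dt$ along a field $Y$ is
\begin{equation}\label{firstvar}
\Big[p_\delta(\dot\gamma)(Y)\Big]_{t_0}^{t_1} - \int_{t_0}^{t_1}\Big\langle \frac{\nabla_{\dot\gamma}\dot\gamma}{\sqrt{\delta^2+|\dot\gamma|^2}} - \kappa\dot\gamma^\perp,\ Y\Big\rangle\,dt = \Big[p_\delta(\dot\gamma)(Y)\Big]_{t_0}^{t_1}.
\end{equation}
Define a continuous function on $M \times M$ by
$$c(a,b) := \int_0^1L_0(\dot\gamma_{ab})\,dt.$$
Note that this integral is unchanged by increasing reparametrizations.

\begin{lemma}\label{triangle}
We have $c(a,z) + c(z,b) \ge c(a,b)$, with equality exactly when $z$ lies on $\gamma_{ab}$.
\end{lemma}

\begin{proof}
Equality is clear if $z$ lies on $\gamma_{ab}$, so suppose that it does not. For $x \ne a$ let $X(x)$ be the unit tangent of $\gamma_{ax}$ at $x$. By \eqref{firstvar}, the differential of $c(a,\cdot)$ on $M\setminus\{a\}$ is $\langle X,\cdot\,\rangle - \eta$. The curve $\sigma = \gamma_{zb}$ meets $a$ at most once, so
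$$c(a,b) - c(a,z) = \int_0^1\big(\langle X,\dot\sigma\rangle - \eta(\dot\sigma)\big)\,dt \le \int_0^1\big(|\dot\sigma| - \eta(\dot\sigma)\big)\,dt = c(z,b).$$
Equality would make $\dot\sigma(0)$ a positive multiple of $X(z)$. Then $\gamma_{az}$ followed by $\sigma$ would be, after reparametrization, a $\Gamma$-geodesic from $a$ to $b$ through $z$, a contradiction.
\end{proof}

\section{Midpoints on a lattice}\label{latticesec}

Let $U,W \subseteq \RR^n$ be open sets, with $W$ bounded, and let $f_0,f_1$ be smooth functions on a neighborhood of $U\times\overline W$. For $a,b\in U$ put
$$F_{ab}(z) := f_0(a,z) + f_1(b,z).$$
We call the pair $f_0,f_1$ \emph{admissible} if the following hold:
\begin{enumerate}
\item[(i)] For each $z\in W$, the maps $a\mapsto\partial_zf_0(a,z)$ and $b \mapsto\partial_zf_1(b,z)$ are injective on $U$.
\item[(ii)] Each $F_{ab}$ has a unique minimum point $\zeta(a,b)$ in $\overline W$. This point lies in $W$, and the Hessian $H(a,b)$ of $F_{ab}$ there is invertible, hence positive definite.
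\end{enumerate}
The map $\zeta$ is continuous, by uniqueness and compactness. The implicit function theorem, applied to $\partial_zF_{ab}(\zeta)=0$, then shows that $\zeta$ is smooth and that, at $z = \zeta(a,b)$,
\begin{equation}\label{mixed}
\partial_a\partial_zf_0 = -H\,\partial_a\zeta, \qquad \partial_b\partial_zf_1 = -H\,\partial_b\zeta.
\end{equation}

\begin{proposition}\label{latticeprop}
Let $f_0,f_1$ be admissible, let $A,B\subseteq U$ be compact sets of positive volume, and let $\alpha,\beta>0$. If $|\det\partial_a\zeta| \ge \alpha^n$ and $|\det\partial_b\zeta|\ge\beta^n$ on $A\times B$, then
$$\Vol(\zeta(A\times B))^{1/n} \ge \alpha\,\Vol(A)^{1/n} + \beta\,\Vol(B)^{1/n}.$$
\end{proposition}

\begin{proof}
Denote the right-hand side by $S$. Fix $\eps>0$, and for small $h>0$ let $Z = W\cap h\ZZ^n$.

\medskip
\emph{Step 1: Cutting $A$ and $B$ into pieces.} Consider the families $(\nu_z)_{z\in Z}$ of nonnegative measures on $A\times B$ such that the marginals of $\sum_z\nu_z$ are the uniform probability measures on $A$ and $B$. By weak compactness, one of these families minimizes the cost
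$$\sum_{z\in Z}\int F_{ab}(z)\,d\nu_z(a,b).$$
Let $t_z$ be the mass of $\nu_z$, so that $\sum_z t_z=1$, and let $Z_+ = \{z \mid t_z>0\}$. Both the cost and the constraint depend only on the marginals of the measures $\nu_z$. For $z \in Z_+$ we may therefore replace $\nu_z$ by the product of its marginals divided by $t_z$. Its support is then a product $A_z\times B_z$ of compact sets, and the constraint gives
\begin{equation}\label{share}
\Vol(A_z) \ge t_z\Vol(A), \qquad \Vol(B_z) \ge t_z\Vol(B).
\end{equation}
Moreover,
\begin{equation}\label{best}
F_{ab}(z) \le F_{ab}(z') \qquad \text{for all } (a,b)\in A_z\times B_z \text{ and } z'\in Z.
\end{equation}
Otherwise we could lower the cost by transferring to $\nu_{z'}$ the part of $\nu_z$ near $(a,b)$.

\medskip
\emph{Step 2: The pieces are small.} Below, $o(1)$ refers to $h\to0$ and is uniform in $z\in Z_+$ and $(a,b)\in A_z\times B_z$. Every point of $W$ is a limit of points of $Z$ as $h \to 0$. Hence, by \eqref{best}, any limit $(a,b,z)$ of such triples has $F_{ab}(z) \le F_{ab}(\zeta(a,b))$, that is, $z=\zeta(a,b)$. By compactness,
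\begin{equation}\label{close}
z = \zeta(a,b) + o(1), \qquad \text{and so} \qquad \partial_zF_{ab}(z) = o(1).
\end{equation}
For $a,a'\in A_z$ it follows that $\partial_zf_0(a,z) - \partial_zf_0(a',z) = o(1)$. By (i) and compactness, the diameter of $A_z$ is $o(1)$. The same holds for $B_z$.

\medskip
\emph{Step 3: Each lattice point carries little mass.} Fix $z\in Z_+$, and let $H$ be the value of $H(a,b)$ at some point of $A_z\times B_z$. Its eigenvalues lie between positive constants independent of $h$ and $z$. Put
$$A^* := \{\partial_zf_0(a,z) \mid a\in A_z\}, \qquad B^* := \{\partial_zf_1(b,z) \mid b\in B_z\}.$$
By (i), \eqref{mixed}, Step 2 and the change of variables formula,
$$\Vol(A^*) \ge (1-o(1))\,\alpha^n\det H\cdot\Vol(A_z), \qquad \Vol(B^*) \ge (1-o(1))\,\beta^n\det H\cdot\Vol(B_z).$$
Thus \eqref{share} and the Euclidean inequality \eqref{euclid} yield
\begin{equation}\label{lower}
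\Vol(A^*+B^*) \ge (1-o(1))\,t_z\,S^n\det H.
\end{equation}

We claim that, for small $h$, no two distinct points of $A^*+B^*$ are congruent modulo the lattice $\Lambda = (1+\eps)H(h\ZZ^n)$. Indeed, suppose that
$$\partial_zF_{a'b'}(z) - \partial_zF_{ab}(z) = (1+\eps)H\ell, \qquad 0\ne\ell\in h\ZZ^n,$$
where $(a,b),(a',b')\in A_z\times B_z$. By \eqref{close} we have $\ell = o(1)$, and $z$ stays away from $\partial W$, so $z\pm\ell\in Z$. By Step 2, the Hessians of $F_{ab}$ and $F_{a'b'}$ are $H+o(1)$ on the segment $[z-\ell,z+\ell]$. Now \eqref{best} and Taylor's formula give
\begin{align*}
0 &\le \big(F_{ab}(z+\ell) - F_{ab}(z)\big) + \big(F_{a'b'}(z-\ell) - F_{a'b'}(z)\big)\\
&= -(1+\eps)\,H\ell\cdot\ell + H\ell\cdot\ell + o(1)\,|\ell|^2 < 0,
\end{align*}
a contradiction. So $A^*+B^*$ embeds in the torus $\RR^n/\Lambda$, and its volume is at most $(1+\eps)^nh^n\det H$; this is Blichfeldt's principle \cite{Bl}. Comparing with \eqref{lower},
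$$t_z\,S^n \le (1+o(1))\,(1+\eps)^nh^n.$$

\emph{Step 4: Counting.} Summing over $z\in Z_+$, we get
$$S^n \le (1+o(1))\,(1+\eps)^n\,h^n\,\#Z_+.$$
The cubes $z+[0,h)^n$, $z\in Z_+$, are disjoint, and by \eqref{close} they lie within distance $o(1)$ of the compact set $\zeta(A\times B)$. Therefore $h^n\,\#Z_+ \le \Vol(\zeta(A\times B)) + o(1)$. Let $h\to0$ and then $\eps\to0$.
\end{proof}

\section{Brunn-Minkowski for simple sprays}\label{BMsec}

The function $c(a,z)+c(z,b)$ is minimal along the whole arc $\gamma_{ab}$, so it does not single out the midpoint. Passing from $L_0$ to $L_\delta$ removes this degeneracy, and also the singularity of $c$ on the diagonal.

\begin{lemma}\label{approx}
Let $\Gamma$ be a simple metric spray with $k=\kappa\circ\pi$, and let $U$ be a precompact open subset of $M$. Then there are a bounded open set $W$ and, for each small $\delta>0$, an admissible pair $f_0,f_1$ whose minimum point $\zeta_\delta$ converges to $m$ in $C^1(U\times U)$ as $\delta\to0$.
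\end{lemma}

\begin{proof}
The union of the arcs $\gamma_{ab}$ with $a,b\in\overline U$ is compact. Let $W$ be a precompact open subset of $M$ containing it. Consider the equations
\begin{equation}\label{shoot}
\gamma^\delta_{v_0}(-\lambda) = a, \qquad \gamma^\delta_{v_1}(1-\lambda) = b, \qquad v_0,v_1\in T_zM.
\end{equation}
For $\delta=0$, simplicity says that they have unique solutions and that their derivatives in $v_0$ and $v_1$ are invertible. By the implicit function theorem and compactness, these solutions extend to $C^1$ functions $v_0(\delta,a,z)$ and $v_1(\delta,b,z)$, defined for $|\delta|$ small and $a,b,z$ near $\overline W$, and smooth where $\delta\ne0$. Since \eqref{shoot} recovers $a$ from $v_0$, the map $a\mapsto v_0$ is injective with invertible differential. The same is true of $b\mapsto v_1$. Set
$$f_0(a,z) := \int_{-\lambda}^0L_\delta(\dot\gamma^\delta_{v_0})\,dt, \qquad f_1(b,z) := \int_0^{1-\lambda}L_\delta(\dot\gamma^\delta_{v_1})\,dt.$$
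For $\delta>0$ these functions are smooth, and \eqref{firstvar} gives
$$\partial_zf_0 = p_\delta(v_0), \qquad \partial_zf_1 = -p_\delta(v_1).$$
On each tangent plane $L_\delta$ has positive definite Hessian, so $p_\delta$ is injective with invertible differential. This proves (i). It also shows that the critical points of $F_{ab}$ are the zeros in $z$ of
$$G(\delta,a,b,z) := v_0(\delta,a,z) - v_1(\delta,b,z),$$
and that the Hessian of $F_{ab}$ at such a point is $\partial_vp_\delta\cdot\partial_zG$.

When $\delta=0$, the equation $G=0$ says that the two arcs in \eqref{shoot} form a single $\Gamma$-geodesic, that is, $z=m(a,b)$. Differentiating $G(0,a,b,m(a,b))=0$ in $a$ gives $\partial_zG\cdot\partial_am = -\partial_av_0$, so $\partial_zG$ is invertible at this zero. We apply the implicit function theorem near the graph of $m$, and note that away from this graph $G(0,\cdot)$ is bounded away from zero on $\overline U\times\overline U\times\overline W$. Thus for small $|\delta|$ and all $a,b\in\overline U$, the map $G$ has exactly one zero $z=\zeta_\delta(a,b)$ in $\overline W$. The matrix $\partial_zG$ is invertible there, $\zeta_\delta(a,b)$ is $C^1$ in $(\delta,a,b)$, and $\zeta_0=m$.

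It remains to see that this critical point is the minimum point. As $\delta\to0$, the function $F_{ab}(z)$ tends to $c(a,z)+c(z,b)$, uniformly on $\overline U\times\overline U\times\overline W$. By Lemma \ref{triangle}, the limit is strictly larger at each $z\in\partial W$ than at $z=m(a,b)$. By compactness, the same holds for $F_{ab}$ when $\delta$ is small. So every minimum point of $F_{ab}$ in $\overline W$ lies in $W$, is critical, and equals $\zeta_\delta(a,b)$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Assume condition 2 and take $A=\{a\}$. Then the injective $C^1$ map $m(a,\cdot)$ multiplies the area of every disc $B$ by at least $\lambda^2$. Shrinking $B$ to a point gives $|\det\partial_bm|\ge\lambda^2$, and condition 1 follows from Proposition \ref{jacprop}.

\medskip
Now assume condition 1, so that \eqref{jacbounds} holds. If $\Area(A)=0$, pick $a\in A$ and apply the change of variables formula to $m(a,\cdot)$ to obtain \eqref{BM}. The case $\Area(B)=0$ is symmetric. Otherwise, by inner regularity, we may assume that $A$ and $B$ are compact and of positive area.

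Apply Lemma \ref{approx} with $U\supseteq A\cup B$, and let $0<\eps<1$. For small $\delta$, the map $\zeta_\delta$ satisfies the hypotheses of Proposition \ref{latticeprop} with $n=2$, $\alpha=(1-\eps)(1-\lambda)$ and $\beta=(1-\eps)\lambda$. Moreover, $\zeta_\delta(A\times B)$ lies in the Euclidean $\eps$-neighborhood $C_\eps$ of the compact set $m(A\times B)$. Hence
$$\Vol(C_\eps)^{1/2} \ge (1-\eps)\Big((1-\lambda)\,\Area(A)^{1/2} + \lambda\,\Area(B)^{1/2}\Big),$$
and \eqref{BM} follows as $\eps\to0$.
\end{proof}

\section{Weighted surfaces}\label{weightedsec}

The same proof gives \cite[Corollary 4.8]{A1}, again without properness. Let $\vphi$ be a smooth function on $M$. We regard $d\vphi$ as a function on $SM$, and write $\Gamma(d\vphi)$ for its derivative along unit-speed $\Gamma$-geodesics.

\begin{theorem}\label{weightedthm}
Let $\Gamma$ be a simple metric spray. Inequality \eqref{BM}, with $\Area$ replaced by the measure of the form $e^{-\vphi}\omega_g$, holds for all nonempty Borel sets $A,B$ and all $0<\lambda<1$ if and only if
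\begin{equation}\label{weightedcond}
Vk = 2\,d\vphi \qquad\text{and}\qquad K + k^2 - E_2k + \Gamma(d\vphi) - (d\vphi)^2 \ge 0 \qquad \text{on } SM.
\end{equation}
\end{theorem}

In \cite{A1} the first condition is phrased as $\Gamma$ being magnetic for the metric $e^{-4\vphi}g$.

\begin{proof}
Choose the coordinates on $M$ so that the weighted measure is Lebesgue measure. In the proof of Proposition \ref{jacprop}, replace $y$ by $e^{\vphi(o)-\vphi}y$. This function satisfies \eqref{jacobi} with coefficients
$$\tilde P = P - 2\,d\vphi, \qquad \tilde Q = Q + \Gamma(d\vphi) + (d\vphi)^2 - P\,d\vphi.$$
The function $\tilde P$ still has mean zero on each fiber, so the proposition holds with $\tilde P,\tilde Q$ in place of $P,Q$. Condition \eqref{weightedcond} says precisely that $\tilde P\equiv0$ and $\tilde Q\ge0$.

If $\tilde P\equiv0$, then $k(v) = \kappa - 2\,d\vphi(v^\perp)$ for a smooth function $\kappa$ on $M$. Choose $\eta$ with $d\eta = e^{-2\vphi}\kappa\,\omega_g$, put $R = (\delta^2e^{2\vphi}+|v|^2)^{1/2}$, and take $L_\delta = e^{-2\vphi}R - \eta$, with fiber derivative $p_\delta$. Replace \eqref{deltaode} by
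$$\nabla_{\dot\gamma}\dot\gamma = \big(\kappa R - 2\,d\vphi(\dot\gamma^\perp)\big)\,\dot\gamma^\perp - \delta^2e^{2\vphi}\,\nabla\vphi.$$
This equation is again $C^1$, smooth where $(\delta,\dot\gamma)\ne0$, and equal to \eqref{spray} when $\delta=0$. Taking the inner product with $\dot\gamma$ shows that $R$ is constant along its solutions. Since $|v|^2\nabla\vphi = d\vphi(v)\,v + d\vphi(v^\perp)\,v^\perp$, the solutions therefore satisfy
$$\nabla_{\dot\gamma}\big(e^{-2\vphi}\dot\gamma/R\big) = e^{-2\vphi}\Big(\big(\delta^2e^{2\vphi}/R - 2R\big)\nabla\vphi + \kappa\dot\gamma^\perp\Big),$$
which is the Euler-Lagrange equation of $L_\delta$. So the first variation again reduces to the boundary term in \eqref{firstvar}. In the proof of Lemma \ref{triangle}, both $\langle X,\dot\sigma\rangle$ and $|\dot\sigma|$ acquire the positive factor $e^{-2\vphi}$, and the conclusion is unaffected. Section \ref{BMsec} now applies without change.
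\end{proof}

\end{document}
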